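# Poisson Filtering and the Largest $H$-Free Subgraph of a Sparse Random Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $H$ be a strictly 2-balanced bipartite graph that has $k$ edges and contains a cycle. Let $p=Kn^{-1/m_2(H)}$, where $K\to\infty$ and $K\le n^{\delta}$ for a small $\delta=\delta(H)>0$. We prove that, with high probability:

- If $H$ has the Sidorenko property, the largest $H$-free subgraph of $G(n,p)$ has $(\frac12+o(1))(\frac12\mathrm{aut}(H)\log K)^{1/(k-1)}n^{2-1/m_2(H)}$ edges. This covers even cycles, complete bipartite graphs and hypercubes.
- For every such $H$, the lower bound of Nie and Spiro has the correct exponent. In particular, the random Turán number has a flat range exactly when $H$ is Sidorenko.

For a random subset of $\{1,\dots,n\}$ of density $Kn^{-2/3}$, with $K$ in the same kind of range:

- The largest Sidon subset has $(2+o(1))(n\log K/\kappa)^{1/3}$ elements, where $\kappa$ is the infimum of $\|f*f\|_2^2$ over probability densities on $[0,1]$.

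The proofs view a random independent set of a hypergraph as the output of a Poisson channel. They rest on the representation, due to Atar and Weissman, of relative entropy as accumulated estimation loss.

*Index Terms*- Causal estimation, Independent sets, Point process, Poisson channel, Random Turán problem, Relative entropy, Sidon sets, Sidorenko property

## 1 Introduction

Conlon and Gowers [4] and Schacht [23] determined the asymptotics of $\mathrm{ex}(G(n,p),H)$, the largest number of edges in an $H$-free subgraph of the random graph, for non-bipartite $H$ and $p\gg n^{-1/m_2(H)}$. Here $m_2(H)$ is the maximum of $(e(F)-1)/(v(F)-2)$ over subgraphs $F$ with at least two edges. If only $H$ attains the maximum, $H$ is *strictly 2-balanced*. For bipartite $H$, their theorem says only that the answer is $o(pn^2)$.

The bipartite case shows a different phenomenon. Write $p=Kn^{-1/m_2(H)}$. Following Füredi [8] and Haxell, Kohayakawa and Łuczak [10], Kohayakawa, Kreuter and Steger [13] proved that $\mathrm{ex}(G(n,p),C_{2r})$ has order $n^{1+1/(2r-1)}(\log K)^{1/(2r-1)}$ for $2\le K\le n^{1/(2r-1)^2}$. There is thus a *flat range*, in which a polynomial increase in $p$ gains only a logarithmic factor. Morris and Saxton [19] obtained bounds over a longer range, up to logarithmic factors, for even cycles and complete bipartite graphs. Kohayakawa, Lee, Rödl and Samotij [14] found the order of magnitude in the corresponding problem for Sidon sets.

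Later, McKinley and Spiro [18] treated theta graphs and conjectured a flat range for general bipartite graphs. Nie and Spiro [21] showed that a flat range requires the Sidorenko property, which is defined in Section 3. Two questions arise: is this property also sufficient, and what is the asymptotic value in the flat range? To our knowledge, the leading constant was not known for any $H$.

We answer both questions for strictly 2-balanced $H$, when $K\to\infty$ and $K\le n^\delta$. For Sidorenko $H$ with $k$ edges we prove

$$\mathrm{ex}(G(n,p),H)=\Big(\frac12+o(1)\Big)\Big(\frac{\mathrm{aut}(H)}2\log K\Big)^{1/(k-1)}n^{2-1/m_2(H)}.\tag{1}$$

The constant agrees with the one for the independence number of a random hypergraph with the same degrees [7, 16]. In that model it exceeds the greedy value by the factor $k^{1/(k-1)}$, and it is reached by a second moment argument that uses the independence of the hyperedges. In our problem the hyperedges are fixed and only the vertices are random. Semi-random constructions such as [3, 5] give the order of magnitude but not this constant.

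Our tool comes from estimation theory. Atar and Weissman [1] showed that, in the Poisson channel, relative entropy is the accumulated excess loss of a mismatched causal filter under

$$\ell(a,b)=a\log(a/b)-a+b.$$

We reveal an independent set one point at a time. Each new point forbids certain vertices, and the filter must respond by setting their intensities to zero. The resulting loss gives the upper bound in (1). For the lower bound we construct a filter with essentially no other jumps. We then reorder its output at random and pass it through a mismatched filter, which shows that the entropy cost is shared evenly among the points.

Several ingredients have precedents. Kozma and Samotij [15] bounded lower tails by relative entropy. Kwan and Pham [17] and Jenssen, Perkins, Potukuchi and Simkin [11] recently found variational formulas for the probability of independence at the critical density, where $K$ is constant. Theorem 4.1 is a cruder, one-sided relative of those formulas that holds over a polynomial range. The process in Lemma 2.2 is the Poisson–Föllmer process; see [12]. Entropy bounds from a random order go back to Radhakrishnan [22]. Our last step is one round of the spread argument of [2, 6], in the Bayesian form of [20].

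Section 2 records what we need about $\ell$, and Section 3 fixes notation. Section 4 states the results for general hypergraphs. Section 5 derives (1) and the other applications, and Section 6 discusses the four-cycle. Proofs are in Section 7, and Section 8 lists what remains open.

## 2 The Loss Function and a Conditioned Channel

**Lemma 2.1** *For $a,b\in[0,\lambda]$ we have $\ell(0,b)=b$, $\ell(a,\lambda)\le\lambda$ and $\ell(a,b)\ge(a-b)^2/(2\lambda)$. For a bounded random variable $Z\ge0$ and $b>0$,*

$$E\ell(Z,b)=E\ell(Z,EZ)+\ell(EZ,b).\tag{2}$$

The lower bound holds because $\partial_a^2\ell=1/a$. Identity (2) is Lemma 2.2 of [1].

Let $V$ be finite, and let $\mathcal A$ be a nonempty family of subsets of $V$ that is closed under taking subsets. Under $P_0$, let $\Pi_v$, $v\in V$, be independent Poisson processes of rate $\lambda$ on $[0,1]$. Put $S_t=\{v:\Pi_v(t)>0\}$, and let $\mathcal F_t$ be the natural filtration. For $S\in\mathcal A$ define

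$$h_t(S)=P_0\big(S\cup\{v:\Pi_v(1)>\Pi_v(t)\}\in\mathcal A\big),\qquad X_v(t,S)=\lambda\frac{h_t(S+v)}{h_t(S)},$$

with $h_t=0$ outside $\mathcal A$. Let $P=P_0(\,\cdot\mid S_1\in\mathcal A)$, $X(t)=X(t,S_t)$, and $f(t)=\sum_vE_P\,\ell(X_v(t),\lambda)$.

**Lemma 2.2** *Under $P$, the process $\Pi$ has intensity $X$, and each $X_v$ is a martingale with values in $[0,\lambda]$. Moreover,*

$$-\log P_0(S_1\in\mathcal A)=\int_0^1f(t)\,dt,\tag{3}$$

$$f'(t)=E_P\sum_{u,v}X_u(t)\,\ell\big(X_v(t,S_t+u),X_v(t)\big).\tag{4}$$

*Proof:* The intensity is that of a Doob transform. Since $\mathcal A$ is closed under subsets, $X_v(t)=\lambda P(S_1+v\in\mathcal A\mid\mathcal F_t)$, which is a martingale.

The backward equation gives $\partial_t\log h_t=-\sum_v(X_v-\lambda)$. A point at $v$ changes $\log h_t(S_t)$ by $\log(X_v/\lambda)$. Thus $\log h_t(S_t)$ has drift $\sum_v\ell(X_v,\lambda)$ under $P$, and (3) follows because $h_1(S_1)=1$.

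The martingale property means that $\partial_tX_v(t,S)=-\sum_uX_u(t,S)\,(X_v(t,S+u)-X_v(t,S))$. Dynkin's formula for $\ell(X_v,\lambda)$ then gives (4). Terms with $X_u=0$ are read as zero. $\square$

The left side of (3) is $D(P\|P_0)$. So (3) is an instance of the causal identity of [1, Theorem 4.4 and Section 7.3].

## 3 Notation and Conventions

Fix $k\ge3$. Let $\mathcal H$ be a $k$-uniform hypergraph on a set $V$ of $N$ vertices, with $N\to\infty$. We write $V_p$ for the $p$-random subset of $V$. For $S\subset V$, we write $e(S)$ for the number of edges inside $S$ and $\alpha(S)$ for the size of its largest independent subset. For $x\in[0,\infty)^V$ put

$$|x|=\sum_vx_v,\qquad x^B=\prod_{v\in B}x_v,\qquad T(x)=\sum_{e\in\mathcal H}x^e.$$

A set $S$ *blocks* $v$ if $e-v\subset S$ for some edge $e\ni v$. For $u\ne v$, let $A_S(u,v)=1$ if $e-u-v\subset S$ for some edge $e\supset\{u,v\}$. In all other cases, including $u=v$, let $A_S(u,v)=0$.

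Let $\Delta_j$ be the largest number of edges containing a given $j$-set. Let $\Gamma$ be the maximum, over $u\ne v$, of the number of $(k-1)$-sets $F$ such that $F+u$ and $F+v$ are both edges. Fix $\gamma>0$ and put $\xi=N^{-\gamma}$. We call $\mathcal H$ *sparse at scale $\rho$* if $\Delta_1\rho^{k-1}=O(1)$ and

$$\rho,\quad (N\rho)^{-1},\quad \Gamma\rho^{k-1},\quad \Delta_j\rho^{k-j}\ \ (2\le j\le k-1)\qquad\text{are all }O(\xi).\tag{5}$$

These are essentially the codegree conditions of Bennett and Bohman [3].

For a graph $H$ and a symmetric measurable $W:[0,1]^2\to[0,1]$, let $t_H(W)$ be the homomorphism density. For bipartite $H$, let $\sigma(H)$ be the least $\sigma\ge0$ such that $t_H(W)\ge t_{K_2}(W)^{e(H)+\sigma}$ for all $W$. The graph is *Sidorenko* if $\sigma(H)=0$. Logarithms are natural, and "whp" means with probability tending to one.

## 4 Independent Sets in Sparse Hypergraphs

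In this section $\mathcal H$ is sparse at scale $\rho$. The constant $\delta_0>0$ depends only on $k$ and $\gamma$, and $\delta=\delta_0/(k+1)$.

### 4.1 Counting

Let $Z(\lambda)=\sum_I\lambda^{|I|}$, where $I$ ranges over the independent sets of $\mathcal H$.

**Theorem 4.1** *Let $\lambda=\Lambda\rho$, with $\Lambda\to\infty$ and $\Lambda\le N^{\delta_0}$. For large $N$,*

$$\log Z(\lambda)\le G(\Lambda)+2N\rho,\qquad G(\Lambda)=\max_{x\in[0,\lambda]^V}\big(|x|\log\Lambda-T(x)\big).$$

By the union bound, it follows that for $p\le\lambda$ and any integer $j\ge0$,

$$P(\alpha(V_p)\ge j)\le(p/\lambda)^j\exp\big(G(\Lambda)+2N\rho\big).\tag{6}$$

### 4.2 Random Subsets

The next theorem needs no regularity or Sidorenko assumption.

**Theorem 4.2** *Let $L\to\infty$ with $e^L\le N^\delta$. Suppose that $x\in[0,\rho L]^V$, that $|x|\ge N\rho$, and that $\partial_vT(x)\le kL$ whenever $x_v>0$. If $\varepsilon>0$ is fixed and $p\ge\rho e^{(1+\varepsilon)L}$, then whp $\alpha(V_p)\ge(1-o(1))|x|$.*

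The two bounds meet when $T$ is nearly minimized by a vector of bounded height.

**Theorem 4.3** *Let $p=K\rho$, with $K\to\infty$ and $K\le N^\delta$. Suppose that $\tau=\Theta((N\rho)^{1-k})$ satisfies:*

1. *$T(x)\ge\tau|x|^k-N\rho$ for all $x\in[0,K^k\rho]^V$.*
2. *For every $\varepsilon>0$ there is a constant $M$ such that, for large $N$, some probability vector $\pi\in[0,M/N]^V$ has $T(\pi)\le(1+\varepsilon)\tau$.*

*Then whp $\alpha(V_p)=(1+o(1))(\tau^{-1}\log K)^{1/(k-1)}$.*

## 5 Implications

### 5.1 The Random Turán Number of a Sidorenko Graph

**Corollary 5.1** *Let $H$ be a strictly 2-balanced Sidorenko graph that contains a cycle. There is $\delta(H)>0$ such that (1) holds whp whenever $K\to\infty$ and $K\le n^{\delta(H)}$.*

*Proof:* Let $H$ have $h$ vertices and $k$ edges, so that $m_2=(k-1)/(h-2)>1$. Take $V=E(K_n)$, let the edges of $\mathcal H$ be the copies of $H$, and put $\rho=n^{-1/m_2}$. Then $n^{h-2}\rho^{k-1}=1$, so $\Delta_1\rho^{k-1}=O(1)$.

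A subgraph of $H$ with $j\in[2,k-1]$ edges on $h'$ vertices extends to $O(n^{h-h'})$ copies. By strict balance,

$$n^{h-h'}\rho^{k-j}=n^{(j-1)/m_2-(h'-2)}$$

is polynomially small. Strict balance and $m_2>1$ also force minimum degree at least two. Hence, if $F+u$ and $F+v$ are both copies, then $F$ covers the three or more endpoints of $u$ and $v$. This gives $\Gamma=O(n^{h-3})$, and (5) holds for some $\gamma>0$.

View $x\in[0,\lambda]^V$ as a symmetric matrix with zero diagonal. Non-injective maps contribute at most $h^2n^{h-1}\lambda^k$ to its homomorphism count. Therefore, with $\sigma=\sigma(H)$,

$$\mathrm{aut}(H)\,T(x)\ge n^h\lambda^k\Big[\Big(\frac{2|x|}{n^2\lambda}\Big)^{k+\sigma}-\frac{h^2}n\Big].\tag{7}$$

For $\sigma=0$ and small $\delta(H)$, this is hypothesis 1 of Theorem 4.3 with $\tau=2^kn^{h-2k}/\mathrm{aut}(H)$. The uniform vector satisfies hypothesis 2. The conclusion of that theorem is (1). $\square$

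### 5.2 The Exponent for General Bipartite Graphs

Nie and Spiro [21] proved that, for the graphs in the next statement and $K\ge1$, whp $\mathrm{ex}(G(n,p),H)\ge n^{2-1/m_2(H)-o(1)}K^{\sigma/(k-1+\sigma)}$.

**Corollary 5.2** *Let $H$ be strictly 2-balanced and bipartite, with $k$ edges and containing a cycle, and let $\sigma=\sigma(H)$. There is $\delta(H)>0$ such that, for $1\le K\le n^{\delta(H)}$, whp*

$$\mathrm{ex}(G(n,p),H)=n^{2-1/m_2(H)+o(1)}K^{\sigma/(k-1+\sigma)}.$$

*Proof:* Only the upper bound is needed, and by monotonicity we may assume $K\ge\log n$. Take $\Lambda=eK$ and put $y=2|x|/(n^2\rho)$. By (7),

$$T(x)\ge n^2\rho\,\Lambda^{-\sigma}y^{k+\sigma}/\mathrm{aut}(H)-N\rho.$$

Maximizing over $y$ gives $G(\Lambda)=O(N\rho\,\Lambda^{\sigma/(k-1+\sigma)}\log^2\Lambda)$. Now apply (6) with $j=\lceil G(\Lambda)+3N\rho\rceil$. $\square$

### 5.3 Sidon Sets

Let $\kappa$ be the infimum of $\|f*f\|_2^2$ over continuous probability densities $f$ on $[0,1]$. The Cauchy–Schwarz inequality gives $\kappa\ge1/2$. See [24] for numerical estimates, which place it near $0.575$.

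**Corollary 5.3** *There is $\delta>0$ such that, if $p=Kn^{-2/3}$ with $K\to\infty$ and $K\le n^\delta$, then whp the largest Sidon subset of $[n]_p$ has $(2+o(1))(n\log K/\kappa)^{1/3}$ elements.*

*Proof:* Let the edges be the sets of four distinct integers in $[n]$ with $a+b=c+d$, and take $\rho=n^{-2/3}$. Then $\Delta_1=O(n^2)$, $\Delta_2=O(n)$, $\Delta_3=O(1)$ and $\Gamma=O(n)$, so (5) holds.

For $x\in[0,\lambda]^n$ we have $8T(x)=\sum_i(x*x)_i^2-O(n^2\lambda^4)$. Let $f$ be the step density with heights $nx_i/|x|$. Then $f*f$ interpolates the values $n(x*x)_i/|x|^2$ linearly. Convexity, and approximation of $f$ in $L^2$ by continuous densities, give $\sum_i(x*x)_i^2\ge\kappa|x|^4/n$. So hypothesis 1 holds with $\tau=\kappa/(8n)$. Discretizing a continuous near-minimizer gives hypothesis 2.

A Sidon set must also avoid three-term progressions. The set $[n]_p$ contains $O(K^3)=o(n^{1/3})$ of them in expectation, so removing them does not affect the asymptotics. $\square$

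## 6 Example: The Four-Cycle

For $H=C_4$ and $L=\log(pn^{2/3})$, formula (1) reads

$$\mathrm{ex}(G(n,p),C_4)=(1+o(1))(L/2)^{1/3}n^{4/3}.$$

At this number $m$ of edges, a uniformly random graph has about $2m^4/n^4\sim Lm$ four-cycles. Avoiding them costs $L$ nats per edge, and $L$ is also the entropy per edge gained by choosing among the edges of $G(n,p)$.

The process of Section 7.3 does not pay this cost evenly. An edge added at time $t$ costs about $4Lt^3$, so the last edges cost four times the average. A bound based on the largest cost would lose the factor $4^{1/3}$. Step 4 of that proof shows that the unevenness disappears once the order of the edges is forgotten.

For comparison, (1) gives $\frac12(36\log K)^{1/8}n^{3/2}$ for $K_{3,3}$. For the cube $Q_3$, which is Sidorenko by [9], it gives $\frac12(24\log K)^{1/11}n^{16/11}$.

## 7 Proofs via Causal Filtering

Throughout, $\lambda=\Lambda\rho$ with $\Lambda\to\infty$ and $\Lambda\le N^{\delta_0}$. We write $a\lesssim b$ if $a\le\Lambda^Cb$ for large $N$, where $C$ depends only on $k$. Finitely many values of $C$ occur. We choose $\delta_0$ so that $\Lambda^C\xi^{1/(4k)}\to0$ for all of them.

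Every process below has intensity at most $\lambda$ at each vertex, except the auxiliary one in Step 4. We realize each such process as a thinning of independent rate-$\lambda$ Poisson processes $\bar\Pi_v$ on $[0,1]$. We abbreviate $\bar\Pi_v(1)$ to $\bar\Pi_v$, and write $\bar S$ for the support.

### 7.1 Counting Estimates

Let $|B|\le4k$ and $v\in B$. Grouping edges by their intersection with $B$ and using (5) gives

$$\sum_{e\ni v}\lambda^{|e\setminus B|}\lesssim1,\qquad\sum_{e:\ |e\cap B|\ge2,\ e\not\subset B}\lambda^{|e\setminus B|}\lesssim\xi.\tag{8}$$

For an integer vector $\omega\ge0$ and $u\ne v$, put $a_\omega(u,v)=\sum_{e\supset\{u,v\}}\omega^{e-u-v}$, and put $a_\omega(v,v)=0$. Then $A_{\mathrm{supp}\,\omega}=\min(a_\omega,1)$.

**Lemma 7.1** *The following hold uniformly in $v\in V$.*

*(a) $D_v=\sum_{e\ni v}\bar\Pi^{e-v}$ satisfies $ED_v^2\lesssim1$.*

*(b) For $e\ni v$ and $u\in e-v$, put $F_{e,u}=\lambda\prod_{w\in e-u-v}(\bar\Pi_w+\lambda)$. The sum of $E[F_{e,u}F_{e',u'}]$ over pairs with $e\cap e'\ne\{v\}$ is $\lesssim\xi$.*

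*(c) If $\omega\le\bar\Pi$, then $\lambda\sum_uE[a_\omega(u,v)-A_{\mathrm{supp}\,\omega}(u,v)]\lesssim\xi$.*

*(d) Let $|B|\le2k$, let $u,u'\in B$ be distinct, and put $\bar A=A_{\bar S\cup B}$. Then $\lambda\sum_zE[\bar A(u,z)\bar A(u',z)]\lesssim\xi$. If $B$ contains no edge, then also $E\bar A(u,u')\lesssim\xi$.*

*Proof:* In every product that arises, each distinct vertex contributes a factor $O(\lambda)$ to the expectation. Part (a) follows by applying the first bound in (8) twice.

In (b), the pairs with $e\ne e'$ contribute $\lesssim\sum_e\lambda^{k-1}\sum_{e'}\lambda^{|e'\setminus e|}\lesssim\xi$, by both bounds in (8). If $e=e'$, the vertex $u$ contributes $O(\lambda^2)$. These terms total $\lesssim\Delta_1\lambda^k\lesssim\xi$.

In (c), bound the difference by $a_{\bar\Pi}(a_{\bar\Pi}-1)$. Pairs of distinct edges are handled as in (b). A single edge contributes $\lambda[(\lambda+\lambda^2)^{k-2}-\lambda^{k-2}]=O(\lambda^k)$.

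The second claim of (d) is the second bound in (8). For the first claim, the terms with $z\in B$ total $O(\lambda)$. The remaining terms total at most $k\sum\lambda^{|(e\cup e')\setminus B|}$, where the sum is over $e\ni u$ and $e'\ni u'$ that share a vertex outside $B$. There are three cases.

- If one of the two edges meets $B$ twice, sum over it using the second bound in (8), and then over the other using the first.
- If neither does and $e'\not\subset B\cup e$, sum over $e$ using the first bound, and then over $e'$ using the second.
- Otherwise $e-u=e'-u'$, and these terms total at most $\Gamma\lambda^{k-1}\lesssim\xi$. $\square$

### 7.2 Proof of Theorem 4.1

Apply Lemma 2.2 to the family of independent sets. Expectations are under $P$. Since $e^\lambda-1\ge\lambda$, identity (3) gives

$$\log Z(\lambda)\le N\lambda-f(0)-\int_0^1(1-t)f'(t)\,dt.\tag{9}$$

If $A_{S_t}(u,v)=1$, a point at $u$ sends $X_v$ to zero. Keeping only these terms in (4), and then using Lemma 7.1(c), we get

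$$f'(t)\ge E\langle X(t),A_{S_t}X(t)\rangle\ge E\langle X(t),a_{\Pi(t)}X(t)\rangle-\Lambda^CN\lambda\xi.\tag{10}$$

Let $\mathcal T(z^1,\dots,z^k)=\sum z^1_{v_1}\cdots z^k_{v_k}$, summed over all orderings of all edges. Thus $\mathcal T(x,\dots,x)=k!\,T(x)$.

Put $\eta=\xi^{1/(2k)}$ and fix $t\ge\eta$. Divide $(t-\eta,t]$ into $k-2$ equal intervals $(r_{i-1},r_i]$, and put

$$\zeta^i=\frac{\Pi(r_i)-\Pi(r_{i-1})}{r_i-r_{i-1}}.$$

The conditioning event depends only on the final counts. Hence, given the counts $\Pi(t)$, the arrival times in $[0,t]$ are independent and uniform under $P$. Since $X(t)$ is a function of these counts,

$$E\langle X(t),a_{\Pi(t)}X(t)\rangle=\frac{t^{k-2}}{(k-2)!}\,E\,\mathcal T(\zeta^1,\dots,\zeta^{k-2},X(t),X(t)).\tag{11}$$

We now replace the arguments by $x=X(t-\eta)$, one at a time, from right to left. When $\zeta^i$ is reached, the other arguments are $\mathcal F_{r_{i-1}}$-measurable. So $\zeta^i$ can first be replaced, without error, by its conditional mean $X(r_{i-1})$.

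Each replacement by $x$ costs at most $E\sum_v|X_v(r)-x_v|\,g_v$ for some $r\in[t-\eta,t]$. Here $g_v$ is the value of $\mathcal T$ with the unit vector at $v$ in the slot being replaced. In the other slots, $X$ and $x$ are bounded by $\lambda$, and each $\zeta^j$ is bounded by its analogue for $\bar\Pi$. At least one of those slots holds $\lambda$.

We have $Eg_v\lesssim1$. Terms of $g_v$ whose edges meet only at $v$ are independent. Lemma 7.1(b) therefore gives $Eg_v^2\lesssim1+\eta^{-2k}\xi\lesssim1$.

By Lemma 2.1, applied conditionally on $\mathcal F_{t-\eta}$, and because $f$ is nondecreasing,

$$E\sum_v(X_v(r)-x_v)^2\le2\lambda\big(f(t)-f(t-\eta)\big).$$

Combining these bounds with (10), (11) and the Cauchy–Schwarz inequality,

$$f'(t)\ge k(k-1)t^{k-2}ET(X(t-\eta))-\Lambda^C\Big[\sqrt{N\lambda(f(t)-f(t-\eta))}+N\lambda\xi\Big].\tag{12}$$

Since $0\le f\le N\lambda$, we have $\int_\eta^1(f(t)-f(t-\eta))\,dt\le\eta N\lambda$. The error in (12) therefore integrates to $\lesssim N\lambda\sqrt\eta$, which is $o(N\rho)$.

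By the definition of $G$ and the martingale property, for every $r$,

$$ET(X(r))\ge|X(0)|\log\Lambda-G(\Lambda).$$

The right side is at most $T(X(0))\lesssim N\lambda$. Also $\int_0^1k(k-1)(1-t)t^{k-2}dt=1$, and the interval $[0,\eta]$ contributes $O(\eta)$ to this integral. Substituting in (9),

$$\log Z(\lambda)\le\sum_vX_v(0)\Big(1+\log\frac{\rho}{X_v(0)}\Big)+G(\Lambda)+o(N\rho).$$

Each summand is at most $\rho$, which completes the proof. $\square$

### 7.3 Proof of Theorem 4.2

Discard the vertices with $x_v=0$. Put $m=|x|$, $d_v=\partial_vT(x)\le kL$ and $\Lambda=e^{(k+1)L}$. Define

$$y_v(t)=x_v\exp(d_vt^{k-1}+1)\le\lambda.$$

**Step 1: A process with martingale intensities.** Points arrive at $v$ with intensity $Y_v(t-)$, where $Y_v(0)=x_v$. Let $\Pi$ be the counting process, $S_t$ its support, and $S=S_1$. Put $C_v(t)=\sum_uA_{S_t}(u,v)Y_u(t)$. The intensities evolve as follows.

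- Between arrivals, $Y_v'=C_vY_v$.
- An arrival at $u$ with $A_{S_{t-}}(u,v)=1$ sets $Y_v$ to zero.
- If $Y_v(t)$ reaches $y_v(t)$, then $v$ *freezes*. The first two rules stop applying to $v$, and $Y_v$ stays constant.

Each $Y_v$ is a martingale, and $Y_v\le y_v$. If $v$ is not frozen and $Y_v(t)>0$, then $S_t$ does not block $v$, and $Y_v(t)=x_v\exp\int_0^tC_v$.

Fix $s\in(0,1]$ and mark each point independently with probability $s$. Let $\Pi^{(s)}$ count the marked points. Let $B$ be the disjoint union of $B_1$ and $B_2$, where $|B|\le2k$ and $B$ contains no edge. We claim that

$$M_{B_1,B_2}(t):=E\Big[\prod_{u\in B_1}Y_u(t)\prod_{w\in B_2}\Pi^{(s)}_w(t)\Big]\quad\text{satisfies}\quad\big|M_{B_1,B_2}(t)-(st)^{|B_2|}x^B\big|\lesssim\xi\lambda^{|B|}.\tag{13}$$

Let $\Phi_{B_1,B_2}$ be the product inside the expectation. Let $n_z$ be the number of unfrozen $u\in B_1$ with $A_{S_t}(u,z)=1$. The drift of $\Phi_{B_1,B_2}$ is

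$$\Phi_{B_1,B_2}\sum_zY_z(n_z-1)_++s\sum_{w\in B_2}\Phi_{B_1+w,B_2-w}\mathbf 1\{n_w=0\}.$$

We have $A_{S_t}\le A_{\bar S\cup B}$, and the latter is independent of the variables $\bar\Pi_w$, $w\in B$. By Lemma 7.1(d), dropping the first sum and the indicators changes the expected drift by $\lesssim\xi\lambda^{|B|}$. So, up to that error,

$$M'_{B_1,B_2}=s\sum_{w\in B_2}M_{B_1+w,B_2-w}.$$

Induction on $|B_2|$ proves (13).

**Step 2: Blocking rates.** Let $S^{(s)}_t$ be the support of $\Pi^{(s)}(t)$, and put

$$C_v^{(s)}(t)=s\sum_uA_{S^{(s)}_t}(u,v)Y_u(t),\qquad c(t)=(k-1)s^{k-1}t^{k-2}d_v.$$

Define $\hat C$ like $C_v^{(s)}(t)$, but with $a_{\Pi^{(s)}(t)}$ in place of $A_{S_t^{(s)}}$. Lemma 7.1(c) gives $E|\hat C-C_v^{(s)}(t)|\lesssim\xi$. Applying (13) to the sets $e-v$ gives $|E\hat C-c(t)|\lesssim\xi$.

Expand $E\hat C^2$ over pairs of edges $e,e'\ni v$. There are three kinds of pairs.

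- Pairs with $e\cap e'\ne\{v\}$ contribute $\lesssim\xi$, by Lemma 7.1(b).
- Suppose that $e\cap e'=\{v\}$ and that $(e\cup e')-v$ contains an edge $e''$. Since $k\ge3$, the edge $e''$ meets one of the two, say $e$, in at least two vertices. Summing over $e$, $e''$, $e'$ in this order, (8) bounds the contribution by $\lesssim\xi$.
- By (13), the remaining pairs contribute at most $c(t)^2+\Lambda^C\xi$.

It follows that $E|C^{(s)}_v(t)-c(t)|\lesssim\xi^{1/2}$. By Markov's inequality,

$$P\Big(\int_0^1|C_v^{(s)}(t)-c(t)|\,dt\ge1\Big)\lesssim\xi^{1/2}.\tag{14}$$

Taking $s=1$ shows that $v$ freezes with probability $\lesssim\xi^{1/2}$.

While the marked set does not block $v$, it starts to block $v$ at rate $C_v^{(s)}$. So $\mathbf 1\{S^{(s)}_t\text{ does not block }v\}\exp\int_0^tC_v^{(s)}$ is a martingale of mean one. Together with (14), this yields

$$P(S_1^{(s)}\text{ does not block }v)\le e^{1-d_vs^{k-1}}+\Lambda^C\xi^{1/2}.\tag{15}$$

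The same bound holds for an $s$-random subset of $S$, obtained by using only the mark of the first point at each vertex. Indeed, the two events differ only if some $e\ni v$ has $e-v\subset\bar S$ with a repeated point in $e-v$. This has probability $\lesssim\lambda\lesssim\xi$.

**Step 3: A typical outcome.** For $R\subset V$, define

$$b(R)=\int_0^1\sum_vx_ve^{d_vs^{k-1}}P(\text{an }s\text{-random subset of }R\text{ does not block }v)\,ds.$$

By (15), $Eb(S)\le3m$.

Every edge inside $S$ is completed by an arrival at a frozen vertex. Lemma 7.1(a) and the Cauchy–Schwarz inequality give

$$Ee(S)\le\lambda\sum_vE[\mathbf 1\{v\text{ freezes}\}D_v]\lesssim N\lambda\xi^{1/4},$$

which is $o(m)$.

For deterministic functions $|\varphi_v(t)|\le1$, the sum $\sum_v\int\varphi_v\,d\Pi_v$ has mean $\sum_vx_v\int\varphi_v\,dt$. Its martingale part has variance at most $m$. By (13) with $|B_1|=2$ and $B_2=\emptyset$, its compensator has variance $\lesssim N\lambda^2+\xi N^2\lambda^2$. Both variances are $o(m^2)$. The expected number of repeated points is at most $N\lambda^2=o(m)$.

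Apply this with $\varphi_v=1$ and with $\varphi_v=d_v(t^{k-1}-1/k)/(kL)$. Let $t_v$ be the first arrival time at $v$. We obtain an event $\mathcal G$ of probability $1-o(1)$ on which

$$|S|=(1+o(1))m,\qquad e(S)=o(m),\qquad b(S)\le m\sqrt L,\tag{16}$$

$$\sum_{v\in S}d_v(t_v^{k-1}-1/k)\le o(Lm).\tag{17}$$

The $o(\cdot)$ terms are deterministic. Let $\mathcal S$ be the family of sets that satisfy (16), and let $\nu$ be the law of $S$ given $\mathcal G$. Put

$$w(R)=\prod_{v\in R}x_ve^{d_v/k}.$$

Our process is a thinning of a Poisson process with intensities $y_v(t)$. So $P(S=R,\mathcal G)$ is at most the integral of $\prod_{v\in R}y_v(t_v)$ over the times that satisfy (17). Hence

$$\nu(R)\le w(R)e^{o(Lm)},\qquad R\in\mathcal S.\tag{18}$$

**Step 4: A mismatched filter in random order.** We claim that, uniformly in $U\subset V$,

$$\sum_{R\in\mathcal S:\ R\supset U}w(R\setminus U)\le e^{o(Lm)}.\tag{19}$$

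Give the elements of $U$ independent uniform arrival times in $[0,1]$. Run an auxiliary point process on $V\setminus U$ with intensity

$$z_v(s)=x_v\big(1+e^{d_vs^{k-1}}\mathbf 1\{v\text{ is not blocked by the points that arrived before }s\}\big).$$

The earlier points include those of $U$. The probability that this process places one point at each vertex of $R\setminus U$, and no others, is

$$E\Big[\prod_{v\in R\setminus U}z_v(s_v)\,\exp\Big(-\int_0^1\sum_{v\notin U}z_v(s)\,ds\Big)\Big].\tag{20}$$

In (20), all the times $s_v$, $v\in R$, are independent and uniform.

The elements of $R$ that arrive before $s$ form an $s$-random subset of $R$. So the integral in (20) has mean at most $m+b(R)=o(Lm)$.

If $v\in R$ lies in no edge inside $R$, it is never blocked, and $E\log z_v(s_v)\ge\log x_v+d_v/k$. There are at most $ke(R)=o(m)$ other vertices in $R$. For each of them, $\log z_v\ge\log x_v\ge\log x_v+d_v/k-L$.

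By Jensen's inequality, (20) is at least $w(R\setminus U)e^{-o(Lm)}$. The events for different $R$ are disjoint, so (19) follows.

Combining (18) and (19), we get for every $U$

$$\nu(\{R:R\supset U\})\le w(U)e^{o(Lm)}\le(\rho Le^L)^{|U|}e^{o(Lm)}.\tag{21}$$

**Step 5: Transfer to $V_p$.** Let $R,R'\sim\nu$ and $V_p$ be independent. Fix $\theta>0$. Summing (21) over the subsets $U$ of $R$ with $|U|>\theta m$ gives

$$E\big[p^{-|R\cap R'|};\ |R\cap R'|>\theta m\big]\le2^{2m}(Le^{-\varepsilon L})^{\theta m}e^{o(Lm)}=o(1).\tag{22}$$

The law of $V^+=V_p\cup R$ has density

$$\mathcal L(V^+)=\sum_{R'\subset V^+}\nu(R')p^{-|R'|}$$

with respect to the law of $V_p$. Therefore $P(\mathcal L(V^+)\le\beta)\le\beta$ for every $\beta>0$.

The terms of $\mathcal L(V^+)$ with $|R'\cap R|>\theta m$ have total expectation equal to the left side of (22). So whp they do not account for the whole sum. Some $R'\in\mathcal S$ then satisfies $R'\setminus R\subset V_p$ and $|R'\cap R|\le\theta m$.

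Deleting one vertex from each edge inside $R'\setminus R$ gives $\alpha(V_p)\ge(1-\theta-o(1))m$. Since $\theta$ was arbitrary, the theorem follows. $\square$

### 7.4 Proof of Theorem 4.3

Put $L=\log K$ and $m_*=(L/\tau)^{1/(k-1)}$, so that $m_*/(N\rho)\to\infty$.

For the upper bound, take $\Lambda=K^k$. Hypothesis 1 gives

$$G(\Lambda)\le\max_{m\ge0}(kLm-\tau m^k)+N\rho=(k-1)Lm_*+N\rho.$$

By (6), the probability that $\alpha(V_p)\ge m_*+N\rho$ is at most $\exp(-((k-1)L-3)N\rho)=o(1)$.

For the lower bound, fix a small $\varepsilon>0$. Put $L'=(1-\varepsilon)L$ and $m'=(L'/\tau)^{1/(k-1)}$. Let $x$ maximize $kL'|x|-T(x)$ over $[0,\rho L']^V$. Decreasing a positive coordinate cannot raise this value, so $\partial_vT(x)\le kL'$ whenever $x_v>0$.

The vector $m'\pi$ from hypothesis 2 has entries $O(\rho L^{1/(k-1)})$, so it is admissible for large $N$. The maximum is therefore at least $(k-1-\varepsilon)L'm'$. Write $|x|=am'$. Hypothesis 1 gives

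$$ka-a^k\ge k-1-\varepsilon-o(1),$$

and hence $a\ge1-O(\sqrt\varepsilon)$.

Since $p\ge\rho e^{(1+\varepsilon)L'}$, Theorem 4.2 applies with $L'$ in place of $L$. It gives $\alpha(V_p)\ge(1-O(\sqrt\varepsilon))m_*$ whp. Letting $\varepsilon\to0$ completes the proof. $\square$

## 8 Conclusion

For strictly 2-balanced bipartite graphs, the Sidorenko property is exactly what produces a flat range in the random Turán problem. On an initial polynomial part of that range, the answer is the one predicted by a random hypergraph. Both bounds come from tracking the loss $\ell$ of a causal filter.

We have not covered the whole flat range. Our exponent $\delta$ is small and we have not optimized it, whereas for $C_4$ the flat range continues to $K=n^{1/3-o(1)}$ [19]. It is natural to expect (1) to hold throughout. Graphs that are not strictly 2-balanced are also outside our results, as is the leading constant when $\sigma(H)>0$. Finally, Step 5 gives no efficient algorithm, and we do not know whether the constant in (1) can be attained in polynomial time.

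## References

[1] R. Atar and T. Weissman, "Mutual information, relative entropy, and estimation in the Poisson channel," *IEEE Trans. Inf. Theory* 58, 2012.

[2] R. Alweiss, S. Lovett, K. Wu and J. Zhang, "Improved bounds for the sunflower lemma," *Ann. of Math.* 194, 2021.

[3] P. Bennett and T. Bohman, "A note on the random greedy independent set algorithm," *Random Structures Algorithms* 49, 2016.

[4] D. Conlon and W. T. Gowers, "Combinatorial theorems in sparse random sets," *Ann. of Math.* 184, 2016.

[5] R. Duke, H. Lefmann and V. Rödl, "On uncrowded hypergraphs," *Random Structures Algorithms* 6, 1995.

[6] K. Frankston, J. Kahn, B. Narayanan and J. Park, "Thresholds versus fractional expectation-thresholds," *Ann. of Math.* 194, 2021.

[7] A. Frieze, "On the independence number of random graphs," *Discrete Math.* 81, 1990.

[8] Z. Füredi, "Random Ramsey graphs for the four-cycle," *Discrete Math.* 126, 1994.

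[9] H. Hatami, "Graph norms and Sidorenko's conjecture," *Israel J. Math.* 175, 2010.

[10] P. Haxell, Y. Kohayakawa and T. Łuczak, "Turán's extremal problem in random graphs: forbidding even cycles," *J. Combin. Theory Ser. B* 64, 1995.

[11] M. Jenssen, W. Perkins, A. Potukuchi and M. Simkin, "The replica symmetric solution for hypergraph independent sets in the critical regime," arXiv:2610.10433.

[12] B. Klartag and J. Lehec, "Poisson processes and a log-concave Bernstein theorem," *Studia Math.* 247, 2019.

[13] Y. Kohayakawa, B. Kreuter and A. Steger, "An extremal problem for random graphs and the number of graphs with large even-girth," *Combinatorica* 18, 1998.

[14] Y. Kohayakawa, S. J. Lee, V. Rödl and W. Samotij, "The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers," *Random Structures Algorithms* 46, 2015.

[15] G. Kozma and W. Samotij, "Lower tails via relative entropy," *Ann. Probab.* 51, 2023.

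[16] M. Krivelevich and B. Sudakov, "The chromatic numbers of random hypergraphs," *Random Structures Algorithms* 12, 1998.

[17] M. Kwan and H. T. Pham, "Nonlinear lower-tail large deviations at criticality," arXiv:2610.10233.

[18] G. McKinley and S. Spiro, "The random Turán problem for theta graphs," preprint, 2023.

[19] R. Morris and D. Saxton, "The number of $C_{2\ell}$-free graphs," *Adv. Math.* 298, 2016.

[20] E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, "A second moment proof of the spread lemma," preprint, 2022.

[21] J. Nie and S. Spiro, "Sidorenko hypergraphs and random Turán numbers," preprint, 2023.

[22] J. Radhakrishnan, "An entropy proof of Bregman's theorem," *J. Combin. Theory Ser. A* 77, 1997.

[23] M. Schacht, "Extremal results for random discrete structures," *Ann. of Math.* 184, 2016.

[24] E. P. White, "An optimal $L^2$ autoconvolution inequality," *Canad. Math. Bull.* 67, 2024.
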